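\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{The Dvoretzky--Erd\H{o}s problem on random power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We treat the convergence of a random power series on the unit circle
  as a problem of uniform approximation. Let $(\eps_n)_{n\geq1}$ be
  independent random signs and let $(a_n)_{n\geq1}$ be complex numbers
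  tending to $0$. Dvoretzky and Erd\H{o}s proved in 1959 that
  $\sum\eps_na_nz^n$ almost surely diverges at every point of the
  circle if $|a_n|$ is monotone and
  \[
  \limsup_{n\to\infty}\frac{|a_1|^2+\dots+|a_n|^2}{\log(1/|a_n|)}>0.
  \]
  We prove that this condition is necessary, with or without
  monotonicity. If it fails and $\sum|a_n|^2=\infty$, then almost
  surely every complex number is the sum of the series on a set of
  Hausdorff dimension $1$. We also find the exact dimension of the set
  where the partial sums approximate a given number at a given speed.
\end{abstract}

\maketitle

\section{Introduction}

We identify the unit circle with $\T=\mathbb{R}/\mathbb{Z}$ through
$e(t)=e^{2\pi it}$, and write $\|t\|$ for the distance from $t$ to the
nearest integer. Let $(\eps_n)_{n\geq1}$ be independent, each equal to
$\pm1$ with probability $1/2$. For complex numbers $(a_n)_{n\geq1}$, put
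\[
S_n(t)=\sum_{k=1}^n\eps_ka_ke(kt),\qquad V_n=\sum_{k=1}^n|a_k|^2,
\]
and let $\CC$ be the random set of those $t$ for which $S_n(t)$
converges. It is classical that almost surely $\CC$ has full Lebesgue
measure if $V_n$ is bounded, and measure zero if $V_n\to\infty$ (see
Kahane's book \cite{Ka85}). In the second case one asks whether $\CC$
is empty. This is the same passage from ``almost everywhere'' to
``everywhere'' as in Dvoretzky's covering problem \cite{Dr56}, which
was solved by Shepp \cite{Sh72} in 1972.

In 1959, Dvoretzky and Erd\H{o}s \cite{DE59} proved that
$\CC=\emptyset$ almost surely whenever $|a_n|\geq c_n$, where
$(c_n)_{n\geq1}$ is a positive sequence which decreases to $0$ and
satisfies
\begin{equation}\label{eq:DE}
  \limsup_{n\to\infty}\frac{c_1^2+\dots+c_n^2}{\log(1/c_n)}>0 .
\end{equation}
The basic example is $c_n=c/\sqrt n$. Whether \eqref{eq:DE} can be
relaxed was left open, and in 1961 Erd\H{o}s \cite{Er61} singled out
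the case $|a_n|=o(1/\sqrt n)$. That case was settled in 2025 by
Michelen and Sawhney \cite{MS25}, who showed that $\CC$ then almost
surely has Hausdorff dimension $1$. To our knowledge, theirs is the
best result so far. It does not decide whether \eqref{eq:DE} is the
right condition, since \eqref{eq:DE} can fail while $\sqrt n\,c_n$ is
unbounded. Nor does it apply to a series such as
$\sum_p\eps_pp^{-1/2}e(pt)$, taken over the primes. We will prove that
\eqref{eq:DE} is exactly the right condition.

Convergence requires an inequality to hold for \emph{all} large $n$. In
the language of Diophantine approximation it is a uniform property
rather than an asymptotic one. For $w\in\C$, $c>0$ and a positive
sequence $(r_n)_{n\geq1}$, we therefore study the sets
\begin{align*}
  \CC(w)&:=\{\,t\in\T: S_n(t)\to w\,\},\\
  \UU(w,c)&:=\Bigl\{\,t\in\T:
  \limsup_{n\to\infty}\frac{|S_n(t)-w|}{r_n}\leq c\,\Bigr\}.
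\end{align*}

Our method comes from the work of Koivusalo, Liao and Persson
\cite{KLP} on uniform random covering. They cut the random sequence
into blocks of geometric growth and compare the uniform covering set
with sets of the form $\liminf F_j$, with one set $F_j$ for each block.
The dimension is bounded from above by counting the arcs that survive
the successive blocks. It is bounded from below through the second
moment and the Riesz energy of the measures with densities
$\prod_j\mathbf{1}_{F_j}$.

We make three changes to this scheme. The blocks are cut according to
their variance. The indicator functions are replaced by weights which
depend on the past and steer the sum towards $w$; they are normalised
so that their products form a positive martingale, as in Kahane
\cite{Ka87}. Finally, we estimate the energy of the \emph{increments}
of the measures, which lets us treat all $w$ at once. The proof in
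\cite{MS25} also proceeds scale by scale. The use of Lindeberg's
method to pass to Gaussian variables in this problem, and the separate
treatment of strongly correlated points, should be credited to that
paper.

\section{Results}

We begin with the converse of the theorem of Dvoretzky and Erd\H{o}s.
It needs no regularity of the coefficients. The quotient in
\eqref{eq:main} is read as $0$ when $a_n=0$.

\begin{theorem}\label{the:convergence}
  Suppose that $a_n\to0$ and
  \begin{equation}\label{eq:main}
    \lim_{n\to\infty}\frac{V_n}{\log(1/|a_n|)}=0 .
  \end{equation}

  (i) Almost surely, $\dimh\CC=1$.

  \smallskip
  (ii) If moreover $V_n\to\infty$, then almost surely
  $\dimh(\CC(w)\cap I)=1$ for all $w\in\C$ and all arcs $I$.

  \smallskip
  In particular, if $(c_n)_{n\geq1}$ decreases to $0$ and does not
  satisfy \eqref{eq:DE}, then $\dimh\CC=1$ almost surely for every
  sequence with $|a_n|\leq c_n$.
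\end{theorem}

\begin{remark}
  Condition \eqref{eq:main} holds if $|a_n|=o(1/\sqrt n)$. It also
  holds for the series over the primes mentioned above, and for the
  monotone sequence given by $a_n^2=j2^{-j^3}$ for
  $2^{(j-1)^3}<n\leq2^{j^3}$, for which $\sqrt n\,a_n$ is unbounded.
  Part (ii) is a random counterpart of Paley's theorem on the values
  of lacunary power series, proved by Weiss \cite{We59}.
\end{remark}

Under a mild assumption, we obtain a simple criterion.

\begin{theorem}\label{the:criterion}
  Suppose that $|a_n|$ is non-increasing, or that
  $|a_n|=O(n^{-\gamma})$ for some $\gamma>0$.

  \smallskip
  (i) If $V_n=o(\log n)$, then almost surely $\dimh\CC=1$.

  \smallskip
  (ii) Otherwise, almost surely $\CC=\emptyset$.
\end{theorem}

\begin{remark}\label{rem:example}
  Some assumption is needed in (i). If $a_n=j^{-1/2}$ for
  $2^{j^2}<n\leq2^{j^2}+j$, and $a_n=0$ for all other $n$, then
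  $V_n=O(\sqrt{\log n})$, but $\CC=\emptyset$ almost surely.
\end{remark}

Next we determine how well the partial sums can approximate a number.
Let $z_0=2.4048\ldots$ be the first positive zero of the Bessel
function $J_0$.

\begin{theorem}\label{the:dimension}
  Suppose that $V_n\to\infty$, that
  \begin{equation}\label{eq:regular}
    \frac{|a_n|}{r_n}\leq n^{-1/2+o(1)},\qquad
    \frac{r_{n-1}}{r_n}=1+o\Bigl(\frac{|a_n|^2}{r_n^2}\Bigr),
  \end{equation}
  and that
  \[
  \kappa:=\limsup_{n\to\infty}\frac1{\log n}
  \sum_{k=1}^n\frac{|a_k|^2}{r_k^2}
  \]
  is positive and finite. Then almost surely, for all $w\in\C$, the set
  $\UU(w,c)$ is empty for all $c<z_0\sqrt\kappa/2$, and
  \[
  \dimh\UU(w,c)=1-\frac{z_0^2\,\kappa}{4c^2}
  \qquad\text{for all }c>\frac{z_0\sqrt\kappa}2 .
  \]

  In particular, if $|a_n|=n^{-1/2}(\log n)^{-b}$ for $n\geq2$, where
  $0\leq b\leq1/2$, then almost surely, for all $w\in\C$,
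  \[
  \inf_{t\in\T}\ \limsup_{n\to\infty}\ (\log n)^b\,|S_n(t)-w|
  =\frac{z_0}2=1.2024\ldots
  \]
\end{theorem}

A formula of the same shape, with another eigenvalue, was found by
Davis \cite{Da83} and Perkins \cite{Pe83} in their work on Brownian
slow points; see Khoshnevisan and Lee \cite{KL26} for fractional
Brownian motion. For monotone coefficients, we can now say exactly how
far the series is from having a point of convergence.

\begin{theorem}\label{the:radius}
  If $|a_n|$ decreases to $0$, then almost surely
  \[
  \inf_{t\in\T}\ \inf_{w\in\C}\ \limsup_{n\to\infty}|S_n(t)-w|
  =\frac{z_0}2\Bigl(\limsup_{n\to\infty}\frac{V_n}{\log n}\Bigr)^{1/2}.
  \]
  In particular, the partial sums are almost surely bounded at some
  point if $V_n=O(\log n)$, and almost surely at no point otherwise.
\end{theorem}

Sections~\ref{sec:convergence}--\ref{sec:dimension} contain the proofs,
in the order of the statements.

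\section{Open questions and problems}

The following questions are not answered here.

\begin{enumerate}
\item Which completely arbitrary sequences $(a_n)_{n\geq1}$ give
  $\CC=\emptyset$ almost surely? By Remark~\ref{rem:example}, the
  condition $V_n=o(\log n)$ does not always produce a point of
  convergence. By \cite{We59}, a lacunary series can have such points
  although \eqref{eq:main} fails.

\item In Theorem~\ref{the:dimension}, is $\UU(w,c)$ non-empty when
  $c=z_0\sqrt\kappa/2$?

\item By Abel's theorem, $\sum\eps_na_nz^n$ has a finite radial limit
  at $e(t)$ for every $t\in\CC$. For which monotone coefficients does
  it have a finite radial limit somewhere?
\end{enumerate}

\section{Proof of Theorem~\ref{the:convergence} on points of
  convergence}\label{sec:convergence}

\subsection{Preparations}

Let $(n_j)$ be an increasing sequence of integers. We call
$(n_j,n_{j+1}]$ the $j$th block. Finitely many blocks will never
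matter, so the definitions below need only make sense for large $j$.
We assume that $\sigma_j:=(V_{n_{j+1}}-V_{n_j})^{1/2}$ is positive. For
$k$ in the $j$th block we put $b_k=|a_k|^2/\sigma_j^2$, and we let
$\beta_j$ be the largest of these numbers. The $b_k$ of each block add
up to $1$.

For $t\in\T$, let $Z_j^t\colon[0,1]\to\C$ be the piecewise linear path
with nodes
\[
Z_j^t(u_n)=\frac{S_n(t)-S_{n_j}(t)}{\sigma_j},\qquad
u_n=\sum_{n_j<k\leq n}b_k,\qquad n_j\leq n\leq n_{j+1}.
\]
It depends continuously on $t$, and it involves only the signs of the
$j$th block. We will compare it with a planar Brownian motion $B$ on
$[0,1]$, started at $0$ and normalised by $\E|B(1)|^2=1$.

The comparison fails on a small deterministic set. For $0<\theta\leq1$,
let $R_j(\theta)$ be the open set of those $y\in\T$ for which
\[
\Bigl|\sum_{n_j<k\leq n}\frac{|a_k|^2}{\sigma_j^2}\,e(ky)\Bigr|>\theta
\qquad\text{or}\qquad
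\Bigl|\sum_{n_j<k\leq n}\frac{a_k^2}{\sigma_j^2}\,e(ky)\Bigr|>\theta
\]
for some $n$ in the $j$th block. We write $|R|$ for the Lebesgue
measure of $R\subset\T$.

\begin{lemma}\label{lem:resonance}
  If $\beta_j\leq\theta/4$, then
  $|R_j(\theta)|\leq40\beta_j\theta^{-3}$.
\end{lemma}

\begin{proof}
  Cut the block into consecutive pieces on which $\sum b_k\leq\theta/2$,
  with $\sum b_k\geq\theta/4$ on all but the last. There are at most
  $5/\theta$ pieces. If one of the two sums exceeds $\theta$ in modulus
  for some $n$, then it exceeds $\theta/2$ for an $n$ which ends a
  piece. For a fixed $n$, the squared $L^2$ norm of either sum is at
  most $\sum b_k^2\leq\beta_j$. Hence its modulus exceeds $\theta/2$ on
  a set of measure at most $4\beta_j\theta^{-2}$.
\end{proof}

\begin{lemma}\label{lem:coupling}
  There is an absolute constant $C$ with the following properties.
  Suppose that $\beta_j\leq\theta$.

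  (i) If $2t\notin R_j(\theta)$, then $Z_j^t$ and $B$ can be coupled so
  that $\E\|Z_j^t-B\|_\infty\leq C\theta^{1/30}$.

  (ii) If none of $2t$, $2s$, $t+s$, $t-s$ belongs to $R_j(\theta)$,
  then $(Z_j^t,Z_j^s)$ can be coupled with a pair $(B,B')$ of
  independent copies of $B$ so that
  \[
  \E\|Z_j^t-B\|_\infty+\E\|Z_j^s-B'\|_\infty\leq C\theta^{1/30}.
  \]
\end{lemma}

\begin{proof}
  We prove (ii); the proof of (i) is the same in $\mathbb{R}^2$. Regard
  \[
  x_k=\sigma_j^{-1}\bigl(a_ke(kt),\,a_ke(ks)\bigr)
  \]
  as a vector of $\mathbb{R}^4$, so that $|x_k|^2=2b_k$. For complex
  numbers $z,z'$, the product of a real coordinate of $z$ and one of
  $z'$ is, up to signs, half the sum of a coordinate of $zz'$ and a
  coordinate of $z\overline{z'}$. The hypothesis therefore implies that
  for every $n$ in the block, all entries of the matrix
  \begin{equation}\label{eq:covariance}
    \sum_{n_j<k\leq n}x_kx_k^{\mathsf T}-\frac{u_n}2\,\mathrm{Id}
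  \end{equation}
  are at most $\theta$ in modulus.

  Let $\ell=\theta^{2/15}$, which is at least $\beta_j$. Cut the block
  into at most $2/\ell$ consecutive pieces on which $\sum b_k\leq2\ell$.
  Consider one piece. Let $Y=\sum\eps_kx_k$ be the sum over it, and let
  $Y'$ be the same sum with independent standard Gaussian variables in
  place of the signs. Note that $\sum|x_k|^3\leq C\theta^{1/2}$.

  Let $f$ be $1$-Lipschitz on $\mathbb{R}^4$. Its convolution with a
  Gaussian kernel of width $\theta^{1/6}$ differs from $f$ by at most
  $C\theta^{1/6}$ and has third derivatives bounded by
  $C\theta^{-1/3}$. Replacing the signs one at a time and using
  Taylor's formula, we get
  \[
  |\E f(Y)-\E f(Y')|\leq C\theta^{1/6}+C\theta^{-1/3}\sum|x_k|^3
  \leq C\theta^{1/6}.
  \]
  Let $Y''$ be the increment of $(B,B')$ over the time interval of the
  piece. Its covariance matrix is a multiple of the identity, and by
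  \eqref{eq:covariance} it differs from that of $Y'$ by $O(\theta)$.
  The square roots of the two matrices thus differ by
  $O(\theta^{1/2})$, so $|\E f(Y')-\E f(Y'')|\leq C\theta^{1/2}$. By
  Kantorovich--Rubinstein duality, there is a coupling with
  $\E|Y-Y''|\leq C\theta^{1/6}$.

  Use these couplings independently for the different pieces, and fill
  in both paths according to their conditional laws. At the ends of
  the pieces, the largest distance between the paths has expectation
  at most $C\theta^{1/6}/\ell$. By Doob's inequality, the oscillation
  of either path over one piece has fourth moment at most $C\ell^2$.
  Hence the largest of these oscillations has expectation at most
  $C\ell^{1/4}$. Since $\theta^{1/6}/\ell=\ell^{1/4}=\theta^{1/30}$,
  the lemma follows.
\end{proof}

For $0<\alpha<1$, the Riesz energy of a measure $\nu$ on $\T$ is
\[
\En_\alpha(\nu)=\iint\|t-s\|^{-\alpha}\dd\nu(t)\dd\nu(s).
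\]
By Frostman's theorem, a compact set which carries a non-zero positive
measure of finite energy has Hausdorff dimension at least $\alpha$.

\begin{lemma}\label{lem:energy}
  (i) On signed measures with bounded density, $\En_\alpha^{1/2}$ is a
  seminorm, and $|\nu(\T)|\leq\En_\alpha(\nu)^{1/2}$.

  (ii) For a Borel set $R\subset\T$, the integral of
  $\|t-s\|^{-\alpha}$ over the pairs $(t,s)$ with $t-s\in R$ or
  $t+s\in R$ is at most $C_\alpha|R|^{1-\alpha}$.
\end{lemma}

\begin{proof}
  Since $y^{-\alpha}$ is convex and decreasing on $(0,1/2]$, there is a
  positive measure $m$ on $(0,1/2]$ such that
  \[
  \|t-s\|^{-\alpha}=2^\alpha+\int(x-\|t-s\|)_+\dd m(x).
  \]
  The integrand is the length of the intersection of the arcs
  $[t,t+x]$ and $[s,s+x]$, so it is a positive semi-definite kernel.
  This gives (i).

  The map $(t,s)\mapsto(t+s,t-s)$ preserves Lebesgue measure on $\T^2$.
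  The integral in (ii) is therefore at most
  $\int_R\|y\|^{-\alpha}\dd y+|R|\int_\T\|y\|^{-\alpha}\dd y$. For a
  given $|R|$, the first term is largest when $R$ is an arc centred at
  $0$.
\end{proof}

\subsection{Steering the partial sums}

Let $0<\delta<\rho/4$. For $v\in\C$ and a continuous path
$f\colon[0,1]\to\C$, put
\[
\Phi_v(f)=\Bigl(1-\frac{(\|f\|_\infty-\rho)_+}{\delta}\Bigr)_+
\Bigl(1-\frac{|f(1)-v|}{\delta}\Bigr)_+ .
\]
Then $0\leq\Phi_v\leq1$, and $\Phi_v$ is $(2/\delta)$-Lipschitz. It
vanishes unless $\|f\|_\infty\leq\rho+\delta$ and $|f(1)-v|\leq\delta$.
We let
\[
p=p(\rho,\delta)=\tfrac12\min_{|v|\leq2\delta}\E\Phi_v(B)>0 .
\]
Let $\mathcal{A}(w)$ be the set of those $t$ such that, for all large
$j$,
\[
\max_{n_j\leq n\leq n_{j+1}}|S_n(t)-w|\leq(\rho+3\delta)\sigma_j .
\]
All our lower bounds come from the next proposition.

\begin{proposition}\label{prop:lower}
  Suppose that $\sigma_{j+1}/\sigma_j\to1$, that $\sum\sigma_j=\infty$,
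  and that
  \[
  H:=\liminf_{j\to\infty}\frac1j\log\frac1{\beta_j}\in(0,\infty].
  \]
  Then almost surely, for all $w\in\C$ and all arcs $I$,
  \[
  \dimh(\mathcal{A}(w)\cap I)\geq1-\frac{\log(1/p)}H .
  \]
\end{proposition}

\begin{proof}
  We may assume that the right-hand side is positive. By countability,
  it is enough to fix a closed arc $I$ and a number
  $0<\alpha<1-\log(1/p)/H$, and to prove that almost surely the
  dimension is at least $\alpha$ for all $w$. We write
  $\En=\En_\alpha$.

  Choose a finite $H'<H$ and $\zeta>0$ with
  $(H'-3\zeta)(1-\alpha)>\log(1/p)$. Put $\theta_j=e^{-\zeta j}$ and
  $R_j=R_j(\theta_j)$. For large $j$ we have
  $\beta_j\leq e^{-H'j}\leq\theta_j/4$. By Lemma~\ref{lem:resonance},
  there is $\gamma>0$ such that for large $j$,
  \begin{equation}\label{eq:small}
    \theta_j^{1/30}+p^{-j}|R_j|^{1-\alpha}\leq e^{-\gamma j}.
  \end{equation}
  Let $l$ be a large integer. The set
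  \[
  G=\{\,t\in I:2t\notin R_j\text{ for all }j\geq l\,\}
  \]
  is compact and deterministic, and $|G|\geq|I|/2$ by
  \eqref{eq:small}. Below, constants do not depend on $j$, $l$, $w$,
  $t$ or $s$.

  \smallskip
  \emph{Step 1: the measures.} Let $g_j$ be the largest integer power
  of $2$ which is at most $1$ and at most
  $\frac\delta8\min_{i\leq j}\sigma_i$. Given $w\in\C$, let $w_j$ be
  obtained by rounding both coordinates of $w$ down to multiples of
  $g_j$. Then $|w-w_j|\leq\delta\sigma_j/4$, and $w_j$ determines $w_i$
  for all $i\leq j$. Since $\sigma_{j+1}/\sigma_j\to1$, we have
  $g_j=e^{-o(j)}$. Thus $w_j$ takes only $e^{o(j)}$ values as $w$
  ranges over the disc $|w|\leq j$.

  Let $v_j(t)$ be the point of the disc $|v|\leq2\delta$ which is
  nearest to $(w_j-S_{n_j}(t))/\sigma_j$. It is continuous in $t$, and
  measurable with respect to the $\sigma$-algebra $\mathscr{S}_j$
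  generated by $\eps_1,\dots,\eps_{n_j}$. Put
  $\varphi_j(v,t)=\E\Phi_v(Z_j^t)$. By Lemma~\ref{lem:coupling}(i),
  \begin{equation}\label{eq:onepoint}
    |\varphi_j(v,t)-\E\Phi_v(B)|\leq C\theta_j^{1/30}
    \qquad(t\in G,\ j\geq l).
  \end{equation}
  As $l$ is large, it follows that $\varphi_j(v,t)\geq p$ when
  $|v|\leq2\delta$. For $t\in G$ and $j\geq l$, define
  \[
  W_j(t)=\frac{\Phi_{v_j(t)}(Z_j^t)}{\varphi_j(v_j(t),t)},\qquad
  M_j(t)=\prod_{i=l}^{j-1}W_i(t),
  \]
  and let $\mu_j^w$ be the measure on $G$ with density $M_j$. In
  particular, $\mu_l^w$ is Lebesgue measure on $G$. Since $Z_j^t$ is
  independent of $\mathscr{S}_j$, we have
  \[
  \E(W_j(t)\mid\mathscr{S}_j)=1,\qquad0\leq W_j(t)\leq1/p .
  \]
  So $(M_j(t))_{j\geq l}$ is a martingale with mean $1$.

  \smallskip
  \emph{Step 2: the energy of the increments.} Let $t,s\in G$. Suppose
  first that neither $t+s$ nor $t-s$ is in $R_j$.
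  Lemma~\ref{lem:coupling}(ii) and \eqref{eq:onepoint} give, for all
  $v,v'$,
  \[
  \E\bigl(\Phi_v(Z_j^t)\Phi_{v'}(Z_j^s)\bigr)
  \leq\varphi_j(v,t)\varphi_j(v',s)+C\theta_j^{1/30}.
  \]
  Conditioning on $\mathscr{S}_j$, we obtain
  \[
  \E\bigl(M_{j+1}(t)M_{j+1}(s)\bigr)
  \leq(1+C\theta_j^{1/30})\,\E\bigl(M_j(t)M_j(s)\bigr).
  \]
  For the remaining pairs we use only
  \[
  \E\bigl(M_{j+1}(t)M_{j+1}(s)\bigr)\leq p^{-j}\,\E M_{j+1}(t)=p^{-j}.
  \]
  Integrate against $\|t-s\|^{-\alpha}$. By the orthogonality of
  martingale increments, Lemma~\ref{lem:energy}(ii) and
  \eqref{eq:small},
  \[
  \E\En(\mu_{j+1}^w-\mu_j^w)=\E\En(\mu_{j+1}^w)-\E\En(\mu_j^w)
  \leq Ce^{-\gamma j}\bigl(1+\E\En(\mu_j^w)\bigr).
  \]
  Since $\prod(1+Ce^{-\gamma j})$ converges and $\En(\mu_l^w)\leq C$,
  this shows first that $\E\En(\mu_j^w)\leq C$, and then that
  \[
  \E\En(\mu_{j+1}^w-\mu_j^w)\leq Ce^{-\gamma j}.
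  \]

  \smallskip
  \emph{Step 3: all $w$ at once.} The measure $\mu_{j+1}^w-\mu_j^w$
  depends on $w$ only through $w_j$. Summing the last estimate over the
  possible values of $w_j$, we get
  \[
  \E\sum_{j\geq l}\ \sup_{|w|\leq l}\En(\mu_{j+1}^w-\mu_j^w)^{1/2}
  \leq\sum_{j\geq l}\bigl(e^{o(j)}e^{-\gamma j}\bigr)^{1/2}
  \leq Ce^{-\gamma l/3}.
  \]
  By Markov's inequality and the Borel--Cantelli lemma, almost surely
  the random series on the left is at most $|I|/4$ for all large $l$.

  Fix such a realisation and any $w\in\C$, and take a large
  $l\geq|w|$. By Lemma~\ref{lem:energy}(i), the measures $\mu_j^w$ have
  bounded energies, and their masses lie between $|I|/4$ and $2$. A
  subsequence converges weakly to a non-zero measure, which has finite
  energy by lower semicontinuity. This measure is carried by the
  compact set
  \[
  K=\bigcap_{j\geq l}\bigl\{\,t\in G:\|Z_j^t\|_\infty\leq\rho+\delta,\
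  |Z_j^t(1)-v_j(t)|\leq\delta\,\bigr\}.
  \]
  Hence $\dimh K\geq\alpha$.

  \smallskip
  \emph{Step 4: $K\subset\mathcal{A}(w)$.} Let $t\in K$ and
  $\Delta_j=|S_{n_j}(t)-w|$. The point $S_{n_j}(t)+\sigma_jv_j(t)$ is
  at distance $(|S_{n_j}(t)-w_j|-2\delta\sigma_j)_+$ from $w_j$, and at
  distance at most $\delta\sigma_j$ from $S_{n_{j+1}}(t)$. Therefore
  \[
  \Delta_{j+1}\leq\bigl(\Delta_j-\tfrac74\delta\sigma_j\bigr)_+
  +\tfrac54\delta\sigma_j .
  \]
  If $\Delta_j>\frac74\delta\sigma_j$, then
  $\Delta_{j+1}\leq\Delta_j-\delta\sigma_j/2$. Since
  $\sum\sigma_j=\infty$, there are arbitrarily large $j$ with
  $\Delta_j\leq\frac74\delta\sigma_j$. For a large such $j$ we have
  $\Delta_{j+1}\leq\frac54\delta\sigma_j\leq\frac74\delta\sigma_{j+1}$,
  so the inequality persists from then on. Together with
  $\|Z_j^t\|_\infty\leq\rho+\delta$, it gives $t\in\mathcal{A}(w)$.
\end{proof}

\subsection{The choice of the blocks}

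We now prove Theorem~\ref{the:convergence}. If $V_n$ is bounded, then
$\CC$ has full measure almost surely. So assume that $V_n\to\infty$; it
remains to prove (ii). By \eqref{eq:main}, the non-decreasing function
\[
\omega(x)=\inf\Bigl\{\,\frac{\log(1/|a_n|)}{V_n}:V_n\geq x\,\Bigr\}
\]
tends to infinity. Put
\[
f_i=\max\bigl\{i^{-1/2},\,\max(1,\omega(\sqrt i))^{-1/2}\bigr\},\qquad
y_j=\sup_{i\geq1}\,\min(1,i/j)f_i .
\]
Then $y_j\geq f_j$, and $y_j$ decreases to $0$. Moreover $jy_j$ is
non-decreasing, so $y_{j+1}/y_j\to1$. Let $x_j=y_1+\dots+y_j$, and note
that $x_j\geq jy_j\geq\sqrt j$.

Let $n_j$ be the least $n$ with $V_n\geq x_j$. For large $j$ and all
$n\geq n_j$,
\begin{equation}\label{eq:tiny}
  \log\frac1{|a_n|}\geq x_j\,\omega(x_j)\geq jy_j\,\omega(\sqrt j)
  \geq j\,\omega(\sqrt j)^{1/2}.
\end{equation}
Since $0\leq V_{n_j}-x_j\leq|a_{n_j}|^2$ and $y_j\geq j^{-1/2}$, it
follows that $\sigma_j^2\sim y_{j+1}$. Thus $\sigma_j\to0$,
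$\sigma_{j+1}/\sigma_j\to1$ and $\sum\sigma_j=\infty$. By
\eqref{eq:tiny} we also have $H=\infty$.

Apply Proposition~\ref{prop:lower} with $\rho=1$ and $\delta=1/5$.
Almost surely, $\mathcal{A}(w)\cap I$ has dimension $1$ for all $w$ and
$I$. Since $\sigma_j\to0$, we have $\mathcal{A}(w)\subset\CC(w)$, which
proves (ii).

Finally, if $|a_n|\leq c_n<1$, then the quotient in \eqref{eq:main} is
at most the quotient in \eqref{eq:DE}. This gives the last assertion of
the theorem. \qed

\section{Proof of Theorem~\ref{the:criterion} on everywhere divergence}

The divergence half is a counting argument of a classical kind; compare
\cite{DE59} and \cite[Chapter~8]{Ka85}. We give it in full, as it is
also a simple model for the sharp count in
Section~\ref{sec:dimension}.

For any blocks and any $t$, we have $\E|Z_j^t(1)|^2=1$ and
$\E|Z_j^t(1)|^4\leq3$. The Paley--Zygmund inequality therefore gives
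\begin{equation}\label{eq:PZ}
  \Prob\bigl(|Z_j^t(1)|\leq\tfrac12\bigr)
  \leq1-\tfrac13\bigl(\tfrac34\bigr)^2=\tfrac{13}{16}.
\end{equation}

\begin{proposition}\label{prop:divergence}
  Suppose that $a_n\to0$, and let $\sigma>0$ satisfy
  $15\sigma^2<\limsup V_n/\log n$. Then almost surely, for all
  $t\in\T$,
  \[
  \limsup_{m,n\to\infty}|S_m(t)-S_n(t)|\geq\sigma/4 .
  \]
\end{proposition}

\begin{proof}
  Let $n_j$ be the least $n$ with $V_n\geq j\sigma^2$. Then
  $\sigma_j\to\sigma$. For $n_j\leq n<n_{j+1}$ we have
  $V_n/\log n\leq(j+1)\sigma^2/\log n_j$. Hence $\log n_J\leq J/15$ for
  infinitely many $J$.

  If the conclusion fails at $t$, then there is an $l$ such that
  $|Z_j^t(1)|\leq1/4$ for all $j\geq l$. For $l\leq j<J$, the
  derivative of $Z_j^t(1)$ with respect to $t$ is $O(n_J^2)$. So for
  large $J$, the multiple $t'$ of $n_J^{-3}$ which is nearest to $t$
  satisfies $|Z_j^{t'}(1)|\leq1/2$ for $l\leq j<J$. By \eqref{eq:PZ}
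  and the independence of the blocks, the probability that such a $t'$
  exists is at most $n_J^3(13/16)^{J-l}$. Since $\log(16/13)>1/5$, this
  tends to $0$ along the values of $J$ found above, for each fixed $l$.
\end{proof}

Part (ii) of Theorem~\ref{the:criterion} is trivial unless $a_n\to0$,
and then it follows from Proposition~\ref{prop:divergence}.

For part (i), let $V_n=o(\log n)$. If $|a_n|$ is non-increasing, then
$|a_n|^2\leq V_n/n$. So under either assumption,
$\log(1/|a_n|)\geq\gamma'\log n$ for some $\gamma'>0$ and all large
$n$. Thus \eqref{eq:main} holds, and Theorem~\ref{the:convergence}
applies. \qed

\smallskip
To verify Remark~\ref{rem:example}, take $n_j=2^{j^2}$. Then
$\sigma_j=1$, and $|Z_j^t(1)|$ is the modulus of a polynomial of degree
$j$ in $e(t)$, with Lipschitz constant at most $2\pi j^{3/2}$. The proof
of Proposition~\ref{prop:divergence} now works with the multiples of
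$J^{-2}$, because $J^2(13/16)^{J-l}\to0$.

\section{Proofs related to the exact dimension}\label{sec:dimension}

\subsection{Two estimates for Brownian motion}

Put $\lambda=z_0^2/4$. For a continuous path $f$, let
$\rad f=\min_{x\in\C}\|f-x\|_\infty$ be the radius of the smallest disc
containing it. This is a $1$-Lipschitz function of $f$.

\begin{lemma}\label{lem:brownian}
  For every fixed $0<\eta<1/4$, as $\rho\to0$,
  \[
  p(\rho,\eta\rho)\geq e^{-(\lambda+o(1))/\rho^2}
  \qquad\text{and}\qquad
  \Prob(\rad B\leq\rho)\leq e^{-(\lambda-o(1))/\rho^2}.
  \]
\end{lemma}

\begin{proof}
  The generator of $B$ is a quarter of the Laplacian. Its principal
  Dirichlet eigenvalue in the unit disc is $\lambda$, and the
  normalised eigenfunction $\psi$ is a positive multiple of
  $J_0(z_0|x|)$. Let $k_u(x,y)$ be the transition density of the motion
  killed on leaving the disc. By the eigenfunction expansion,
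  $e^{\lambda u}k_u(x,y)\to\psi(x)\psi(y)$ uniformly as $u\to\infty$.
  We use this with $u=\rho^{-2}$, after Brownian scaling.

  For $\delta=\eta\rho$ and $|v|\leq2\delta$, and for small $\rho$, we
  obtain
  \[
  \E\Phi_v(B)\geq\tfrac12\,\Prob\bigl(\|B\|_\infty\leq\rho,\
  |B(1)-v|\leq\delta/2\bigr)\geq c_\eta e^{-\lambda/\rho^2},
  \]
  since $\psi$ is bounded below on the disc $|y|\leq5/8$.

  Next, fix $\tau>0$. If $\rad B\leq\rho$, then the centre of the
  smallest disc has modulus at most $\rho$. So
  $\|B-x\|_\infty<(1+\tau)\rho$ for one of $O(\tau^{-2})$ deterministic
  points $x$. For each of them, this has probability at most
  $C\exp(-\lambda(1+\tau)^{-2}\rho^{-2})$. As $\tau$ is arbitrary, the
  second estimate follows.
\end{proof}

\subsection{The upper bound}

The sets
\[
F_j=\{\,t\in\T:\rad Z_j^t\leq\rho\,\}
\]
are independent, and we will count the arcs which meet many of them.
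There is one difficulty. If $2t\in R_j(\theta)$, the path $Z_j^t$ may be
nearly one-dimensional, and such a path stays in a small disc more
easily than $B$ does. We show that these points are too few to survive
the earlier blocks.

\begin{proposition}\label{prop:upper}
  For every $0<\eta<\lambda$ there is $\rho_0>0$ with the following
  property. Suppose that $0<\rho<\rho_0$, that $b_k\leq k^{-1+o(1)}$,
  and that $h:=\liminf(\log n_j)/j$ is positive and finite. Put
  \[
  d=1-\frac{\lambda-\eta}{\rho^2h}.
  \]
  Then almost surely $\liminf F_j$ is empty if $d<0$, and has Hausdorff
  dimension at most $d$ if $d\geq0$.
\end{proposition}

\begin{proof}
  Choose $0<\tau<1$ with
  \begin{equation}\label{eq:tau}
    (1-\tau)(\lambda-\tau)(1+2\tau)^{-2}>\lambda-\eta .
  \end{equation}
  By Lemma~\ref{lem:brownian}, there is $\rho_0<1/8$ such that for
  $\rho<\rho_0$,
  \[
  \Prob\bigl(\rad B\leq(1+2\tau)\rho\bigr)\leq\frac q2,
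  \qquad\text{where }
  q=\exp\Bigl(-\frac{\lambda-\tau}{(1+2\tau)^2\rho^2}\Bigr).
  \]
  Say that $t$ \emph{passes} the $j$th block if
  $\rad Z_j^t\leq(1+\tau)\rho$. This implies $|Z_j^t(1)|\leq1/2$. By
  \eqref{eq:PZ}, every $t$ passes a given block with probability at
  most $13/16$.

  Fix $\theta$ so small that $C\theta^{1/30}/(\tau\rho)\leq q/2$, with
  $C$ as in Lemma~\ref{lem:coupling}, and put
  $D_j=\{\,t:2t\in R_j(\theta)\,\}$. Note that $\beta_j\to0$. By
  Lemma~\ref{lem:coupling}(i) and Markov's inequality, for large $j$
  every $t\notin D_j$ passes the $j$th block with probability at most
  $q$.

  From now on $J$ tends to infinity along a sequence for which
  $(\log n_J)/J\to h$. We write $N=n_J$ and
  $\xi_j=\tau\rho/(n_j\log N)$.

  \smallskip
  \emph{Step 1: nearby points.} The inequality of Salem and Zygmund
  \cite{SZ54} (see \cite[Chapter~6]{Ka85}) states that, with an
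  absolute constant $C$, for $n\geq2$ and any complex numbers $c_k$,
  \[
  \Prob\Bigl(\max_t\Bigl|\sum_{k\leq n}\eps_kc_ke(kt)\Bigr|^2
  >C\log n\sum_{k\leq n}|c_k|^2\Bigr)\leq Cn^{-2}.
  \]
  Apply it to $S_n-S_{n_i}$, for each $i$ and each $n$ in the $i$th
  block. By the Borel--Cantelli lemma and Bernstein's inequality for
  the derivative of a trigonometric polynomial, almost surely
  \[
  \|Z_i^t-Z_i^{t'}\|_\infty\leq n_{i+1}\log(n_{i+1})\,\|t-t'\|
  \]
  for all large $i$ and all $t,t'$. Consequently, if $i$ is large,
  $i<j\leq J$ and $t\in F_i$, then every $t'$ with $\|t-t'\|\leq\xi_j$
  passes the $i$th block.

  \smallskip
  \emph{Step 2: the sets $D_j$.} Let $\tau J\leq j<J$. We claim that
  there is a deterministic set $\Gamma_j$ of at most $N^{o(1)}$ points,
  uniformly in $j$, such that every point of $D_j$ is within $\xi_j$ of
  $\Gamma_j$.

  Cut the $j$th block as in the proof of Lemma~\ref{lem:resonance}, and
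  also at the powers of $2$. This gives $O(\log N)$ pieces, each with
  $\sum b_k\leq\theta/2$. To each piece we attach the two polynomials
  $P(y)$ obtained by summing $\sigma_j^{-2}|a_k|^2e(ky)$ or
  $\sigma_j^{-2}a_k^2e(ky)$ over it. If $y\in R_j(\theta)$, then
  $|P(y)|\geq\chi$ for one of these polynomials, where
  $\chi=c_\theta/\log N$.

  Suppose that the piece of $P$ lies in $(m,2m]$, where $m\geq n_j/2$
  is a power of $2$. Then $|P'|\leq4\pi m$, and
  \[
  \int_\T|P|^2\leq\max_{m<k\leq N}b_k\leq N^{o(1)}/m .
  \]
  If $|P(y)|\geq\chi$, then $|P|\geq\chi/2$ on the arc of length
  $\chi/(4\pi m)$ centred at $y$. Hence a $\chi/(4\pi m)$-separated
  subset of $\{|P|\geq\chi\}$ has at most $\chi^{-3}N^{o(1)}=N^{o(1)}$
  points. It follows that $R_j(\theta)$, and therefore $D_j$, can be
  covered by $N^{o(1)}$ arcs of length at most $1/n_j$. Taking
  $O(\log N)$ equally spaced points in each arc proves the claim.

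  Let $X_J$ be the number of pairs $(j,t')$, with $\tau J\leq j<J$ and
  $t'\in\Gamma_j$, such that $t'$ passes the $i$th block for all
  $\tau J/2\leq i<j$. Since $N^{o(1)}=e^{o(J)}$,
  \[
  \E X_J\leq JN^{o(1)}(13/16)^{\tau J/2-1}\to0 .
  \]

  \smallskip
  \emph{Step 3: the other points.} Let $\Gamma$ be a maximal
  $\xi_J$-separated subset of
  $\T\setminus\bigcup_{\tau J\leq j<J}D_j$. It is deterministic and has
  at most $N^{1+o(1)}$ points. Let $Y_J$ be the number of its points
  which pass the $j$th block for all $\tau J\leq j<J$. By
  \eqref{eq:tau},
  \[
  \E Y_J\leq N^{1+o(1)}q^{(1-\tau)J-1}=o(N^d).
  \]

  By Fatou's lemma, $\liminf_J(X_J+N^{-d}Y_J)=0$ almost surely. So
  almost surely there are infinitely many $J$ with $X_J=0$ and
  $Y_J\leq N^d$. Fix $l$, and take such a $J$ large enough. By Steps 1
  and 2, the set $\bigcap_{i\geq l}F_i$ meets no $D_j$ with
  $\tau J\leq j<J$. By Step 1 again, each of its points is within
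  $\xi_J$ of a point counted by $Y_J$. Thus $\bigcap_{i\geq l}F_i$ is
  covered by at most $N^d$ arcs of length $1/N$, for arbitrarily large
  $N$. It is therefore empty if $d<0$, and of dimension at most $d$
  otherwise. Taking the union over $l$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{the:dimension}}

Put $Q_n=\sum_{k\leq n}|a_k|^2/r_k^2$. Given $L>0$, let $n_j$ be the
least $n$ with $Q_n\geq jL$. By the first condition in
\eqref{eq:regular}, we have $Q_{n_j}=jL+o(1)$. By the second,
$r_n/r_{n_j}\to1$ uniformly for $n_j\leq n\leq n_{j+1}$. Hence,
uniformly for these $n$,
\begin{equation}\label{eq:sigma}
  \sigma_j\sim\sqrt L\,r_n .
\end{equation}
In particular $\sigma_{j+1}/\sigma_j\to1$ and $b_k\leq k^{-1+o(1)}$.
Also $\sum\sigma_j=\infty$, because $\sum\sigma_j^2=\infty$. For
$n_j\leq n<n_{j+1}$ we have $jL\leq Q_n<(j+1)L$, so that
$\kappa=\limsup jL/\log n_j$. The quantities in
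Propositions~\ref{prop:lower} and \ref{prop:upper} thus satisfy
\[
H\geq h=L/\kappa .
\]
The parameters $c$, $c'$, $\eta$ and $\rho$ below are taken rational,
so that only countably many null sets are discarded. Since $\UU(w,c)$
increases with $c$, the conclusions then extend to all real $c$.

For the upper bound, let $c<c'$, $0<\eta<\lambda$ and $\rho<\rho_0$,
and take $L=(c'/\rho)^2$. If $t\in\UU(w,c)$ for some $w$, then
\eqref{eq:sigma} gives
\[
\limsup_{j\to\infty}\,\rad Z_j^t\leq c/\sqrt L<\rho .
\]
Hence $\bigcup_w\UU(w,c)\subset\liminf F_j$.
Proposition~\ref{prop:upper} applies with
$d=1-(\lambda-\eta)\kappa/c'^2$. Let $\eta\to0$ and $c'\to c$. We find
that almost surely $\bigcup_w\UU(w,c)$ is empty if $c^2<\lambda\kappa$,
and has dimension at most $1-\lambda\kappa/c^2$ otherwise.

For the lower bound, let $0<\eta<1/4$, $\delta=\eta\rho$ and
$L=c^2/(\rho+3\delta)^2$. By \eqref{eq:sigma} we have
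$\mathcal{A}(w)\subset\UU(w,c)$. Proposition~\ref{prop:lower} shows
that almost surely, for all $w$,
\[
\dimh\UU(w,c)\geq1-\frac{\kappa(1+3\eta)^2}{c^2}\,
\rho^2\log\frac1{p(\rho,\eta\rho)} .
\]
Let $\rho\to0$ and then $\eta\to0$. By Lemma~\ref{lem:brownian}, we
obtain $\dimh\UU(w,c)\geq1-\lambda\kappa/c^2$.

The last assertion of the theorem is the case $r_n=(\log n)^{-b}$ for
$n\geq2$. Here $|a_n|^2/r_n^2=1/n$ and
$r_{n-1}/r_n=1+O(1/(n\log n))$, so \eqref{eq:regular} holds and
$\kappa=1$. Moreover $V_n\to\infty$, since $b\leq1/2$. \qed

\subsection{Proof of Theorem~\ref{the:radius}}

Let $\kappa=\limsup V_n/\log n$. If $\kappa=0$, then almost surely there
is a point of convergence, by Theorem~\ref{the:criterion}. If
$0<\kappa<\infty$, then $|a_n|^2\leq V_n/n=O((\log n)/n)$, and
Theorem~\ref{the:dimension} applies with $r_n=1$. If $\kappa=\infty$,
then Proposition~\ref{prop:divergence} applies with every positive
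integer $\sigma$, so almost surely the partial sums are unbounded at
every point. \qed

\end{document}
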